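\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof of the persistence of invariant curves\\
for fibered holomorphic transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Ponce proved that, under a Brjuno type condition, an indifferent invariant
curve of an analytic fibered holomorphic transformation persists in
transversal families, with the same fibered rotation number. We give a short
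and self-contained proof. The corrections of a Newton type algorithm are cut
off, so that it converges for every parameter. The parameter is then chosen
once, by Brouwer's theorem, and an induction on two inequalities shows that
for this parameter the cut-off never acts.
\end{abstract}

\section{Introduction}

A skew-product over an irrational rotation has no periodic orbits, and its
local study begins with its invariant curves. For the transformations
\[
F(\theta,z)=\big(\theta+\alpha,f(\theta,z)\big)
\]
with holomorphic fibers, this study was undertaken by M.~Ponce \cite{Ploc}.
An indifferent invariant curve of $F$ carries a fibered rotation number
$\beta$, and one asks whether a curve with the same $\beta$ survives a
perturbation when one complex parameter may be adjusted. This is a model for
the persistence of elliptic lower dimensional tori, treated by H.~Eliasson
\cite{El} and J.~Bourgain \cite{Bo}. Ponce answered the question for smooth
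maps and diophantine pairs $(\alpha,\beta)$ in \cite{Psm}, and for analytic
maps and pairs satisfying a Brjuno type condition $\B_1$ in \cite{P}. The
purpose of this work is to give a simpler proof of the analytic theorem.

The only earlier proof that we know is the original one, which proceeds by
successive conjugacies. Each stage contains an inner iteration, and ends by
locating a smaller disc of parameters with Rouch\'e's theorem. Transversality
must therefore be carried from stage to stage, along with bounds on several
mixed derivatives. A separate preparatory iteration is needed to start the
process.

The parameter is moved so often because a Newton step is accurate only if the
mean of $\log\partial_zf$ along the current approximate curve is very close to
$2\pi i\beta$. We secure this for all the steps at once. We run the algorithm
for every parameter, and we force the $n$-th correction to be $O(4^{-n})$ by
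scaling it down if necessary. The limit curve may fail to be invariant, but it
depends continuously on the parameter. By Brouwer's theorem, there is a
parameter for which the mean along the \emph{limit} curve equals $2\pi i\beta$.
The mean along the $n$-th curve is then $2\pi i\beta+O(4^{-n})$, which is the
accuracy that the $n$-th step requires. It follows that no correction was
scaled down, and that the limit is invariant. In this way the map is never
transformed, the disc of parameters is never reduced, and no approximation is
differentiated with respect to the parameter or to $\theta$.

Several ingredients are borrowed. The geometric speed of convergence and the
choice of the truncation orders come from H.~R\"ussmann \cite{Ru} and
J.~P\"oschel \cite{Po}. We use the weighted norms of \cite{Po}, and our Lemma
\ref{orders} is a discrete form of a computation made there. That scheme, which
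changes the parameters at every step, was adapted to linear cocycles by
C.~Chavaudret and S.~Marmi \cite{CM}. To correct a curve together with the
reduction of its linearized dynamics, keeping the map fixed, is the
parameterization method of \`A.~Haro and R.~de la Llave \cite{HL}. The reduction
of a scalar difference equation by taking logarithms was used by M.~Herman; see
A.~Delshams and R.~Ortega \cite{DO}, who apply it to real forced maps with
$\alpha$ of constant type. Leaving a finite dimensional equation for the end
goes back to J.~Moser \cite{Mo}, and Brouwer's degree is used to prescribe
frequencies in \cite{XL,DLZ}. The closest precedent for our order of argument
is the work of L.~Corsi and G.~Gentile \cite{CG} on resummed series for forced
rotators, where the bounds needed for convergence are justified only at a
solution of the bifurcation equation. Our contribution is the cut-off on the
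size of the corrections, and the short proof to which it leads.

\section{Arithmetical conditions}

Let $\|x\|$ be the distance from $x\in\R$ to $\Z$. For an irrational $\alpha$,
a real $\beta\notin\Z\alpha+\Z$ and $N\ge1$, put
\[
\Gamma_\alpha(N)=\max_{0<|k|\le N}\|k\alpha\|^{-1},\qquad
\Gamma_{\alpha,\beta}(N)=\max_{|k|\le N}\|k\alpha-\beta\|^{-1}.
\]
As in \cite{P}, the pair $(\alpha,\beta)$ belongs to $\B_1$ when both
$\sum N^{-2}\log\Gamma_\alpha(N)$ and $\sum N^{-2}\log\Gamma_{\alpha,\beta}(N)$
converge. In that case $\Gamma=\max(\Gamma_\alpha,\Gamma_{\alpha,\beta})\ge 2$
is non-decreasing and unbounded, and
\begin{equation}\label{brjuno}
\sum_{N\ge1}\frac{\log\Gamma(N)}{N^2}<\infty .
\end{equation}
We write $\lambda=e^{2\pi i\beta}$. The arithmetical condition is used only in
the next lemma.

\begin{lema}\label{orders}
Let $(\alpha,\beta)\in\B_1$ and $\delta>0$. There exist $G\ge2$ and positive
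integers $N_0,N_1,\dots$ such that $\sum_n 1/N_n\le\delta/4$ and, for every
$n$, the numbers
\[
e^{2\pi ik\alpha}-\lambda\quad(|k|<N_n),\qquad
e^{2\pi ik\alpha}-1\quad(0<|k|<N_n)
\]
have modulus at least $(2^nG)^{-1}$.
\end{lema}

\begin{proof}
Take $G\ge\Gamma(1)$ and let $N_n\geq 2$ be the least $N$ with
$\Gamma(N)>2^nG$. The lower bounds follow from $\Gamma(N_n-1)\le2^nG$ and
$|e^{2\pi ix}-1|\ge\|x\|$. If $N_n\le N$ then $2^{n+1}<\Gamma(N)$, so for a
given $N$ this happens for at most $\log_2\Gamma(N)$ values of $n$. Hence
\[
\sum_{n\ge0}\frac1{N_n}\le\sum_{n\ge0}\ \sum_{N\ge N_n}\frac1{N^2}
\le\sum_{N\ge N_0}\frac{\log_2\Gamma(N)}{N^2}.
\]
Since $N_0\to\infty$ as $G\to\infty$, by (\ref{brjuno}) the last sum is at most
$\delta/4$ for large $G$.
\end{proof}

\section{Definitions and statement of the result}

Let $B_\delta=\{\theta\in\C/\Z:|\mathrm{Im}\,\theta|<\delta\}$, let $\D$ be the
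unit disc, and let $\|\cdot\|_U$ be the supremum norm on a set $U$. For a
function $\phi$ of $\theta$ we write
\[
\phi^+(\theta)=\phi(\theta+\alpha),\qquad
\mean{\phi}=\int_{\T}\phi(\theta)\,d\theta .
\]
Consider $F(\theta,z)=(\theta+\alpha,f(\theta,z))$, with $f$ holomorphic on
$B_\delta\times\D$. An \emph{invariant curve} is a holomorphic map
$u:B_{\delta'}\to\D$, $0<\delta'\le\delta$, such that
$f(\theta,u(\theta))=u(\theta+\alpha)$. Suppose that
$\theta\mapsto\partial_zf(\theta,u(\theta))$ does not vanish and has degree
zero, so that it has a logarithm. The \emph{fibered rotation number} of $u$ is
\[
\varrho_{tr}(u)=\frac1{2\pi i}\int_{\T}
\log\partial_zf\big(\theta,u(\theta)\big)\,d\theta\pmod 1,
\]
and $u$ is \emph{indifferent} when this number is real.

An \emph{analytic family} $\{F_t\}_{t\in\Sigma}$, with $\Sigma\subset\C$ open,
is given by a holomorphic function $f_t(\theta,z)$ of
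$(t,\theta,z)\in\Sigma\times B_\delta\times\D$. We expand it as
\[
f_t(\theta,z)=\rho_{0,t}(\theta)+\big(\lambda+\rho_{1,t}(\theta)\big)z
+\rho_t(\theta,z),
\]
where $\rho_t(\theta,0)=\partial_z\rho_t(\theta,0)=0$, and we put
$m(t)=\mean{\rho_{1,t}}$.

\begin{theo}\label{main}
Let $(\alpha,\beta)\in\B_1$, $L>1$ and $M,T,\delta>0$. There are constants
$\eps^*\in(0,1)$ and $K>0$, depending only on these data, with the following
property. Let $0<\eps\le\eps^*$, and let $\{F_t\}_{t\in\Sigma}$ be an analytic
family with $D(t_0,K\eps)\subset\Sigma$. Assume that
\begin{equation}\label{H1}
|m(t_0)|\le\eps,\qquad |m'(t_0)|>L^{-1},
\end{equation}
and that, for all $t\in D(t_0,K\eps)$,
\begin{equation}\label{H2}
\|\rho_{0,t}\|_{B_\delta}\le\eps,\quad
\|\rho_{1,t}\|_{B_\delta}\le\sqrt\eps,\quad
\|\partial_z^2\rho_t\|_{B_\delta\times\D}\le M,\quad
|m''(t)|\le T.
\end{equation}
Then, for some $\bar t\in D(t_0,K\eps)$, the map $F_{\bar t}$ has an
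indifferent invariant curve $u:B_{\delta/2}\to\D$ with $\varrho_{tr}(u)=\beta$
and $\|u\|_{B_{\delta/2}}\le K\eps$.
\end{theo}

\begin{rema}
This contains Theorem 4.1 of \cite{P}, where $K$ is called $K_R$. There one
assumes $L^{-1}<|m'(t_0)|<L$ and, on the whole disc, our bounds on
$\rho_{0,t}$ and $\partial_z^2\rho_t$ together with
\[
\|\rho_{1,t}\|_{B_\delta}\le\eps,\qquad
\|\partial_t\partial_z\rho_t\|_{B_\delta\times\D}
+\|\partial_t^2\rho_{1,t}\|_{B_\delta}\le T .
\]
These conditions imply (\ref{H1}) and (\ref{H2}).

Some relaxation of the bound on $\rho_{1,t}$ is in fact needed. If
$\|\rho_{1,t}\|_{B_\delta}\le\eps$ on the whole disc, Cauchy's inequality gives
$|m'(t_0)|\le1/K$. This is compatible with transversality only when $K<L$,
whereas $K>L$ both here and in \cite[\S8.2]{P}. Our hypotheses do not have this
defect. For instance, they allow $\rho_{1,t}=\rho_{1,t_0}+(t-t_0)$ with any
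$\|\rho_{1,t_0}\|_{B_\delta}\le\eps$, as soon as $\eps\le(1+K)^{-2}$.
\end{rema}

\paragraph{Plan of the proof.}
Section \ref{analysis} collects elementary facts on Fourier series. After
fixing the constants in \ref{constants}, we construct in \ref{algorithm} a
curve $u_t$ for every parameter $t$. In \ref{parameter} we choose $\bar t$. In
\ref{estimates} we estimate the errors of the algorithm for this single
parameter, and in \ref{convergence} we pass to the limit.

\section{Some tools from analysis}\label{analysis}

From now on $G$ and $N_n$ are given by Lemma \ref{orders}. We define the widths
\[
s_0=3\delta/4,\qquad s_{n+1}=s_n-1/N_n ,
\]
which are all larger than $\delta/2$.

\subsection{Weighted norms}

Let $e_k(\theta)=e^{2\pi ik\theta}$. For $s>0$, let $\W_s$ be the space of
series $\phi=\sum_{k\in\Z}\hat\phi(k)e_k$ such that
\[
|\phi|_s=\sum_k|\hat\phi(k)|\,e^{2\pi s|k|}<\infty .
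\]
It is a Banach algebra of holomorphic functions on $B_s$, with
$|\phi\psi|_s\le|\phi|_s|\psi|_s$. The norm is non-decreasing in $s$, it is
preserved by $\phi\mapsto\phi^+$, and it dominates $\|\phi\|_{B_s}$. A bounded
holomorphic function on $B_\delta$ satisfies
$|\hat\phi(k)|\le\|\phi\|_{B_\delta}e^{-2\pi\delta|k|}$, and therefore
\begin{equation}\label{A}
|\phi|_{s_0}\le A\|\phi\|_{B_\delta},\qquad\text{where }
A=\sum_{k\in\Z}e^{-\pi\delta|k|/2}\ge1 .
\end{equation}

\subsection{Truncated cohomological equations}

We define two solution operators and a remainder by
\[
X_n\phi=\sum_{|k|<N_n}\frac{\hat\phi(k)\,e_k}{e^{2\pi ik\alpha}-\lambda},
\qquad
Y_n\phi=\sum_{0<|k|<N_n}\frac{\hat\phi(k)\,e_k}{e^{2\pi ik\alpha}-1},
\]
and $R_n\phi=\sum_{|k|\ge N_n}\hat\phi(k)e_k$. Comparing coefficients gives
\begin{equation}\label{cohom}
(X_n\phi)^+-\lambda X_n\phi=\phi-R_n\phi,\qquad
(Y_n\phi)^+-Y_n\phi=\phi-\mean{\phi}-R_n\phi .
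\end{equation}
By Lemma \ref{orders}, and because
$e^{-2\pi N_n(s_n-s_{n+1})}=e^{-2\pi}<1/500$,
\begin{equation}\label{linear}
|X_n\phi|_{s_n},\ |Y_n\phi|_{s_n}\le2^nG\,|\phi|_{s_n},\qquad
|R_n\phi|_{s_{n+1}}\le\tfrac1{500}\,|\phi|_{s_n}.
\end{equation}

\subsection{Substitution of a curve}

Given $g(\theta,z)$ and $u(\theta)$, we write $g(u)$ for the function
$\theta\mapsto g(\theta,u(\theta))$.

\begin{lema}\label{subst}
Let $g_t(\theta,z)$ be continuous in $(t,\theta,z)$, holomorphic in
$(\theta,z)\in B_\delta\times D(0,r)$, and bounded by $1$. Let $0<s\le s_0$. On
the ball $|u|_s\le r/2$, the map $(t,u)\mapsto g_t(u)$ is continuous with
values in $\W_s$, and
\[
|g_t(u)-g_t(\tilde u)|_s\le\frac{4A}{r}\,|u-\tilde u|_s .
\]
\end{lema}

\begin{proof}
Expand $g_t=\sum_{j\ge0,\,k\in\Z}c_{jk}(t)\,e_k\,z^j$. By Cauchy's formula, the
coefficients are continuous in $t$ and
$|c_{jk}(t)e_k|_s\le r^{-j}e^{-\pi\delta|k|/2}$. So the series
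$g_t(u)=\sum c_{jk}(t)\,e_k\,u^j$ converges in $\W_s$ uniformly in $(t,u)$,
which proves continuity. The inequality follows from
$|u^j-\tilde u^j|_s\le j(r/2)^{j-1}|u-\tilde u|_s$ and
$\sum_j j\,2^{1-j}=4$.
\end{proof}

\section{The iterative process}

\subsection{The choice of the constants}\label{constants}

Put
\begin{gather*}
r=\min\Big(1,\frac1{4M}\Big),\qquad C=\frac{4A}r,\qquad K=2L(8ACG+3),\\
\eps^*=\min\Big(\frac1{(100\,CG)^2},\ \frac8{TK^2}\Big).
\end{gather*}
Let $\eps$ and $\{F_t\}$ be as in Theorem \ref{main}, and let $\Delta$ be the
closed disc $|t-t_0|\le K\eps/2$. We will use the two sizes
\[
a=4AG\eps,\qquad \eta=2A\sqrt\eps .
\]
From $CG\sqrt\eps\le1/100$ and $C\ge4A$ we get
\begin{equation}\label{small}
\sqrt\eps\le\frac14,\qquad a\le\frac r4,\qquad
G\eta\le\frac1{200},\qquad Ca\le\frac\eta{50}.
\end{equation}

For $t\in\Delta$ we have
$|\partial_zf_t-\lambda|\le\sqrt\eps+Mr\le1/2$ on $B_\delta\times D(0,r)$. On
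this domain the principal logarithm defines a holomorphic function
\[
b_t=\log(\partial_zf_t/\lambda),\qquad\text{so that}\quad
\partial_zf_t=\lambda e^{b_t}.
\]
Recall that
\begin{equation}\label{log}
|\log(1+x)|\le2|x|,\qquad|\log(1+x)-x|\le|x|^2\qquad(|x|\le1/2).
\end{equation}
Thus $|b_t|\le1$, and also $|f_t|\le\eps+3r/2\le2$. Lemma \ref{subst} applies
to $b_t$ and to $f_t/2$. In particular, for $0<s\le s_0$,
\begin{equation}\label{lip}
|b_t(u)-b_t(\tilde u)|_s\le C|u-\tilde u|_s
\qquad\text{if } |u|_s,\,|\tilde u|_s\le2a .
\end{equation}

\subsection{Description of the algorithm}\label{algorithm}

We look for $t$, $u$ and $v$ such that $f_t(u)=u^+$ and $b_t(u)=v^+-v$. The
first equation is the invariance of $u$. The second says that $e^v$ conjugates
the derivative along $u$ to the constant $\lambda$.

Fix $t\in\Delta$ and start with $u_0=v_0=0$. Given $u_n,v_n\in\W_{s_n}$, the
errors in the two equations are
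\[
P_n=f_t(u_n)-u_n^+,\qquad Q_n=b_t(u_n)+v_n-v_n^+ .
\]
Let $y_n=X_n\big(e^{-v_n^+}P_n\big)$. The Newton type correction of the curve is
$e^{v_n}y_n$. We project it radially onto the ball of radius $4^{-n}a$, by
setting
\[
w_n=\frac{4^{-n}a}{\max\big(4^{-n}a,\ |e^{v_n}y_n|_{s_n}\big)}\ e^{v_n}y_n ,
\]
and we define
\[
u_{n+1}=u_n+w_n,\qquad v_{n+1}=v_n+Y_nQ_n .
\]

Whatever the size of the errors, $|w_n|_{s_n}\le4^{-n}a$. Hence
$|u_{n}+\tau w_n|_{s_n}\le2a\le r/2$ for all $\tau\in[0,1]$, and the algorithm
is defined for all $n$. Each of its operations is continuous (for the
substitutions this is Lemma \ref{subst}), so $u_n$ and $v_n$ depend
continuously on $t$. Therefore $u_n$ converges in $\W_{\delta/2}$, uniformly on
$\Delta$, to a curve $u_t$ which is continuous in $t$, and
\begin{equation}\label{tail}
|u_t-u_n|_{\delta/2}\le2\cdot4^{-n}a\qquad(n\ge0).
\end{equation}
In particular $|u_t|_{\delta/2}\le2a$.

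\subsection{The choice of the parameter}\label{parameter}

\begin{lema}\label{brouwer}
The function $\kappa(t)=\mean{b_t(u_t)}$ vanishes at some $\bar t\in\Delta$.
\end{lema}

\begin{proof}
It is continuous on $\Delta$ by Lemma \ref{subst}. Since
$b_t(0)=\log(1+\rho_{1,t}/\lambda)$, the inequalities (\ref{lip}), (\ref{log})
and Taylor's formula give respectively
\begin{align*}
|\kappa(t)-\mean{b_t(0)}|&\le2Ca=8ACG\eps,\\
|\lambda\mean{b_t(0)}-m(t)|&\le\|\rho_{1,t}\|_{B_\delta}^2\le\eps,\\
|m(t)-m'(t_0)(t-t_0)|&\le\eps+TK^2\eps^2/8\le2\eps .
\end{align*}
Hence $|\lambda\kappa(t)-m'(t_0)(t-t_0)|\le K\eps/(2L)$. As
$|m'(t_0)|>L^{-1}$, the continuous map $t\mapsto t-\lambda\kappa(t)/m'(t_0)$
sends the closed disc $\Delta$ into itself. By Brouwer's theorem it has a fixed
point, which is a zero of $\kappa$.
\end{proof}

From now on $t=\bar t$, and we write $f,b,u$ for
$f_{\bar t},b_{\bar t},u_{\bar t}$. Since $\mean{v_n-v_n^+}=0$ and
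$\mean{b(u)}=0$, the inequalities (\ref{lip}) and (\ref{tail}) give
\begin{equation}\label{meanQ}
|\mean{Q_n}|=|\mean{b(u_n)-b(u)}|\le2\cdot4^{-n}Ca
\qquad\text{for every } n\ge0 .
\end{equation}
This bound comes from the cut-off and the choice of $\bar t$ alone. It is
therefore available, for all $n$, in the induction that follows.

\subsection{Estimates at the chosen parameter}\label{estimates}

\begin{prop}\label{errors}
For every $n\ge0$,
\[
|P_n|_{s_n}\le8^{-n}A\eps,\qquad |Q_n|_{s_n}\le4^{-n}\eta .
\]
\end{prop}

\begin{proof}
We have $P_0=\rho_{0,\bar t}$ and $Q_0=\log(1+\rho_{1,\bar t}/\lambda)$, so the
case $n=0$ follows from (\ref{H2}), (\ref{A}) and (\ref{log}). Assume both
inequalities for the indices $0,\dots,n$.

\medskip
\noindent\emph{The cut-off does not act.} By (\ref{linear}) and (\ref{small}),
\[
|v_n|_{s_n}\le\sum_{j<n}2^jG\cdot4^{-j}\eta\le2G\eta<\log2 .
\]
So $e^{\pm v_n}$ and $e^{\pm v_n^+}$ have norm at most $2$ in $\W_{s_n}$, and
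\begin{equation}\label{y}
|e^{-v_n^+}P_n|_{s_n}\le2\cdot8^{-n}A\eps,\qquad
|y_n|_{s_n}\le2\cdot4^{-n}AG\eps .
\end{equation}
It follows that $|e^{v_n}y_n|_{s_n}\le4^{-n}a$, that is, $w_n=e^{v_n}y_n$.

\medskip
\noindent\emph{The error $Q_{n+1}$.} The second identity in (\ref{cohom}) gives
\[
Q_{n+1}=\mean{Q_n}+R_nQ_n+b(u_{n+1})-b(u_n).
\]
We bound the mean by (\ref{meanQ}), the remainder by (\ref{linear}) and the
difference by (\ref{lip}). With (\ref{small}) we obtain
\[
|Q_{n+1}|_{s_{n+1}}\le4^{-n}\Big(2Ca+\frac\eta{500}+Ca\Big)\le4^{-n-1}\eta .
\]

\medskip
\noindent\emph{The error $P_{n+1}$.} For $\tau\in[0,1]$ let
$E_\tau=Q_n+b(u_n+\tau w_n)-b(u_n)$, so that
\[
\partial_zf(u_n+\tau w_n)=\lambda\,e^{v_n^+-v_n}\,e^{E_\tau}.
\]
Using $w_n=e^{v_n}y_n$, and then the first identity in (\ref{cohom}), we find
\begin{align*}
P_{n+1}&=P_n+w_n\int_0^1\partial_zf(u_n+\tau w_n)\,d\tau-w_n^+\\
&=e^{v_n^+}\Big(e^{-v_n^+}P_n+\lambda y_n\int_0^1e^{E_\tau}\,d\tau-y_n^+\Big)\\
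&=e^{v_n^+}\Big(R_n\big(e^{-v_n^+}P_n\big)
+\lambda y_n\int_0^1\big(e^{E_\tau}-1\big)\,d\tau\Big).
\end{align*}
By (\ref{lip}) and (\ref{small}),
$|E_\tau|_{s_n}\le4^{-n}(\eta+Ca)\le2\cdot4^{-n}\eta\le1$. Hence
$|e^{E_\tau}-1|_{s_n}\le2|E_\tau|_{s_n}\le4^{1-n}\eta$. Now (\ref{linear}),
(\ref{y}) and (\ref{small}) give
\begin{align*}
|P_{n+1}|_{s_{n+1}}
&\le2\Big(\frac{2\cdot8^{-n}A\eps}{500}
+2\cdot4^{-n}AG\eps\cdot4^{1-n}\eta\Big)\\
&\le8^{-n}A\eps\Big(\frac4{500}+16\,G\eta\Big)\le8^{-n-1}A\eps .\qedhere
\end{align*}
\end{proof}

\subsection{Convergence and the end of the proof}\label{convergence}

On $B_{\delta/2}$ we have $u_n\to u$ by (\ref{tail}) and $P_n\to0$ by
Proposition \ref{errors}, both uniformly. The curve $u$ is holomorphic there,
with $\|u\|_{B_{\delta/2}}\le2a\le\min(r/2,K\eps)$, and passing to the limit in
the definition of $P_n$ gives
\[
f\big(\theta,u(\theta)\big)=u(\theta+\alpha).
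\]
The function $\partial_zf(u)=\lambda e^{b(u)}$ has the logarithm
$2\pi i\beta+b(u)$, so it does not vanish and has degree zero. By Lemma
\ref{brouwer}, the mean of this logarithm is $2\pi i\beta$. Thus $u$ is
indifferent and $\varrho_{tr}(u)=\beta$. This proves Theorem \ref{main}.\qed

\begin{rema}
Holomorphy in $t$ was used only for Taylor's formula in Lemma \ref{brouwer}.
The theorem therefore holds for families that are merely continuous in $t$, if
the hypotheses on $m$ are replaced by $|m(t)-\mu(t-t_0)|\le2\eps$ on $\Delta$,
for some $\mu\in\C$ with $|\mu|>L^{-1}$. On the other hand, Brouwer's theorem
does not say how $\bar t$ and $u$ depend on additional parameters. That is the
subject of a separate result, \cite[Theorem 9.1]{P}, which we do not reprove.
\end{rema}

\end{document}
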